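\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ind}[1]{1_{\{#1\}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Universal steady-state diffusion approximation\\ of $M/Ph/n+M$ systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

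\begin{abstract}
We study the stationary $M/Ph/n+M$ queue with no restriction on the arrival rate $\lambda$, the number of servers $n$ or the abandonment rate $\alpha\ge0$ other than stability. We prove that the Wasserstein distance between the unscaled system size vector and a stationary piecewise Ornstein--Uhlenbeck (OU) process is at most a constant determined by the service time distribution. On the diffusion scale the error is $C/\sqrt\lambda$. A lower bound of the same order holds for all large $\lambda$, whatever $n$ and $\alpha$ are. We also bound the error in every moment, and we obtain the Kolmogorov bound $C\sqrt{(1+\alpha)/\lambda}$ for the number in system. For phase-type service, the Wasserstein rate was known in the Halfin--Whitt regime with $\alpha>0$ fixed. The uniformity in $\alpha$ is new even for exponential service.
\end{abstract}

\section{Introduction}

The subject of this paper is the $M/Ph/n+M$ system, a standard model of a large service center. Customers arrive in a Poisson stream of rate $\lambda$ and are served in order of arrival by $n$ servers. Service times have a phase-type distribution with $d$ phases, and we choose the time unit so that their mean is one. Each waiting customer abandons at rate $\alpha$. We allow $\alpha=0$, and we call $(\lambda,n,\alpha)$ \emph{stable} if $\alpha>0$ or $\lambda<n$.

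Let $X(\infty)\in\R^d$ be the stationary system size vector, and let $Y(\infty)$ have the stationary distribution of the corresponding piecewise OU process. Both are defined in Section~\ref{sec:model}, and neither is rescaled. Theorem~\ref{thm:main} implies that
\begin{equation}\label{eq:intro}
d_W\Big(\frac{X(\infty)}{\sqrt\lambda},\frac{Y(\infty)}{\sqrt\lambda}\Big)\le\frac{C}{\sqrt\lambda}\qquad\text{for every stable }(\lambda,n,\alpha),
\end{equation}
where $d_W$ is the Wasserstein distance and $C$ depends only on the phase-type distribution. One constant covers underloaded, critically loaded and overloaded systems, the nondegenerate-slowdown regime, heavy traffic with $n$ fixed, and arbitrarily patient or impatient customers.

Braverman and Dai \cite{BD} proved the rate in \eqref{eq:intro} for $n=\lambda+\beta\sqrt\lambda$ and $\alpha>0$, with a constant that depends on $\alpha$ and $\beta$. This is the Halfin--Whitt regime \cite{HW}. Their work builds on that of Gurvich \cite{Gur}, and it quantifies the limit theorems of \cite{PR,DHT,DDG} and the approximations computed in \cite{DH}.

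Bounds that hold at every load are called \emph{universal}. They were obtained for the $M/M/n+M$ (Erlang-A) system by Gurvich, Huang and Mandelbaum \cite{GHM}, and for the $M/GI/1+GI$ system by Huang and Gurvich \cite{HG}. Braverman, Dai and Feng \cite{BDF} proved \eqref{eq:intro} and a Kolmogorov analogue for $d=1$, with constants that increase with $\alpha$. They proposed these results as benchmarks, pointed out that the multi-dimensional bound of \cite{BD} is not universal, and reported that they could not remove the dependence on $\alpha$. We show that this dependence can be removed from the Wasserstein bound for every $d$. It cannot be removed from the Kolmogorov bound, where its exact order is $\sqrt{1+\alpha}$. Other later work treats higher-order approximations in one dimension \cite{BDFa}, simulation of the piecewise OU process \cite{JPXX}, and heavy-tailed batch arrivals with exponential service \cite{JPPX}. We know of no earlier universal bound for many servers and $d>1$, and of no earlier proof of the rate in \eqref{eq:intro} for the $M/Ph/n$ system in the Halfin--Whitt regime.

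We use the generator form of Stein's method \cite{Bar}, organized as in \cite{BD,Gur}. Each component needs a new argument, because the relaxation time of the diffusion is unbounded over the stable parameters, and so is the Lipschitz constant of its drift.

\textbf{Gradient bounds.} For small $\alpha$, the solution of the Poisson equation can be very large, but only in the direction of the workload. We split it into a smooth function of the workload and a remainder. The remainder is large only in a layer where the queue is short, and that layer has small probability. Here we use a common quadratic Lyapunov function. Dieker and Gao \cite{DG} introduced such functions for this diffusion and proved that they exist; we work with an explicit one. For large $\alpha$, we use the fact that the large part of the drift is monotone and acts on a single coordinate.

\textbf{Generator coupling.} We compare the generator of the chain with a local average of the diffusion generator. The average is chosen so that no third derivative in the direction of the total count appears.

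\textbf{Smoothness of the stationary distribution.} The remaining third derivatives cannot be bounded pointwise. For Lipschitz test functions this already fails in multivariate normal approximation, where it often costs a logarithm; see \cite{FSX,GMS,Rai}. We move one derivative onto the distribution of $X(\infty)$ by an exact summation-by-parts identity. The identity comes from giving each customer an independent twin of her service process and exchanging the two. The general idea of deriving smoothness from an exchangeable pair is due to R\"ollin and Ross \cite{RR}; see also \cite{BLX} for smoothness of equilibrium distributions.

\subsection{Notation}
Vectors are columns, $|\cdot|$ is the Euclidean norm, $e$ is the vector of ones, and $e^{(i)}$ is the $i$th unit vector. We write $t^\pm=\max(\pm t,0)$. The distance $d_W(X,Y)$ is the supremum of $|\E h(X)-\E h(Y)|$ over $1$-Lipschitz $h$. The letters $c$ and $C$ denote positive constants that may change between occurrences. They may depend on the phase-type parameters and on the exponent $k$ under discussion, but not on $(\lambda,n,\alpha)$ or the test function, unless we say so. The same applies to the constants in $O(\cdot)$ and $\asymp$.

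\subsection{Outline}
Sections~\ref{sec:model} and~\ref{sec:main} contain the models and the results. Section~\ref{sec:markov} introduces coordinates and weights. Section~\ref{sec:stein} states the gradient bounds and the generator comparison, and Section~\ref{sec:twin} proves the summation-by-parts estimate. Section~\ref{sec:proof} states the moment bounds and proves the results. The remaining lemmas are proved in Appendix~\ref{app}.

\section{Models}\label{sec:model}

\subsection{The $M/Ph/n+M$ System}
A service starts in phase $i$ with probability $p_i$. A visit to phase $i$ lasts an exponential time of rate $\nu_i$. It is followed by phase $j\ne i$ with probability $P_{ij}$, and otherwise the service ends. We assume that $I-P$ is invertible and that every phase is visited with positive probability. Put
\[
R=(I-P^T)\operatorname{diag}(\nu),\quad \gamma=R^{-1}p,\quad \Gamma=\operatorname{diag}(\gamma),\quad r=R^Te,\quad m=(R^T)^{-1}e .
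\]
Thus $\gamma_i>0$ is the mean time a service spends in phase $i$, $r_i\ge0$ is the completion rate in phase $i$, and $m_i>0$ is the mean remaining service time from phase $i$. We have $e^T\gamma=r^T\gamma=m^Tp=1$.

\subsection{System Size Process and Diffusion Model}
Let $Z_i(t)$ be the number of customers in service in phase $i$, and let $Q(t)$ be the number waiting. The system size process is
\[
X(t)=Z(t)+pQ(t).
\]
For $x\in\R^d$ write
\[
s=s(x)=e^Tx-n,\qquad z=z(x)=x-ps^+ .
\]
Then $Q=s(X)^+$ and $Z=z(X)$, so $X$ is a continuous-time Markov chain, and $e^TX$ is the number in system. For stable parameters it has a unique stationary distribution.

Let $\theta=\min(\lambda,n)$ be the fluid throughput. The diffusion model $Y$ has drift $b$ and constant covariance matrix $\Sigma$ given by
\begin{equation}\label{eq:model}
b(x)=\lambda p-Rz-\alpha ps^+,\qquad \Sigma=\theta\Sigma_0+2(\lambda-\theta)pp^T,\qquad \Sigma_0=R\Gamma+\Gamma R^T .
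\end{equation}
The matrix $\Sigma_0$ is positive definite (Section~\ref{app:forms}), and it is the covariance matrix used in \cite{BD}. For stable parameters $Y$ has a unique stationary distribution \cite[Theorems 2 and 3]{DG}. The drift vanishes at $\bar x=\theta\gamma+p\bar s^+$, where
\[
\bar s=\lambda-n\quad\text{if }\lambda\le n,\qquad \bar s=(\lambda-n)/\alpha\quad\text{if }\lambda>n .
\]

\section{Main Results}\label{sec:main}
Define
\[
\ell=1+\sqrt\lambda+\frac{\lambda}{(n-\lambda)^++\sqrt{\alpha\lambda}},\qquad V(x)=1+\frac{|z-\theta\gamma|}{1+\sqrt\theta}+\frac{|s-\bar s|}{\ell}.
\]
The two denominators in $V$ bound the fluctuations of the in-service vector and of the total count.

\begin{theorem}\label{thm:main}
For each integer $k\ge0$ there is a constant $C=C(k,p,\nu,P)$ with the following property. If $(\lambda,n,\alpha)$ is stable and $h:\R^d\to\R$ is locally Lipschitz with $|\nabla h|\le V^k$ almost everywhere, then
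\[
|\E h(X(\infty))-\E h(Y(\infty))|\le C .
\]
\end{theorem}

For example, the mean queue length and the mean number of idle servers are approximated to within a constant. The $j$th moment of $s-\bar s$ is approximated to within $C\ell^{j-1}$, and that of $z_i-\theta\gamma_i$ to within $C(1+\sqrt\theta)^{j-1}$. The case $k=0$ gives \eqref{eq:intro}, and the order is exact in every regime.

\begin{corollary}\label{cor:W}
There are $C$ and $\lambda_0$, depending only on $(p,\nu,P)$, such that $d_W(X(\infty),Y(\infty))\le C$ for all stable parameters, and $d_W(X(\infty),Y(\infty))\ge1/(4\pi\sqrt d)$ for all stable parameters with $\lambda\ge\lambda_0$.
\end{corollary}

\begin{proof}
Only the lower bound needs proof. Take expectations at $Y(\infty)$, and put $b_s=e^Tb=\lambda-r^Tz-\alpha s^+$. The function $(r^Tz)^-$ is Lipschitz and vanishes at $X(\infty)$, so its mean is at most $C$. Since $\E b_s=0$, we get $\E|b_s|=2\E b_s^+\le2\lambda+C$. As $e^T\Sigma e=2\lambda$, stationarity applied to $\cos2\pi s$ gives $2\pi\lambda\,\E\cos2\pi s\le\E|b_s|$. Hence $\E\cos2\pi s\le1/2$ for large $\lambda$. But $\cos2\pi s$ equals $1$ at $X(\infty)$ and has Lipschitz constant $2\pi\sqrt d$.
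\end{proof}

The next bound applies in particular to the probability of delay.

\begin{corollary}\label{cor:K}
There is $C=C(p,\nu,P)$ such that, for all stable parameters,
\[
\sup_{t\in\R}\big|\Prob(e^TX(\infty)\le t)-\Prob(e^TY(\infty)\le t)\big|\le C\sqrt{\frac{1+\alpha}{\lambda}} .
\]
If $\lambda\ge2n$ and $1\le\alpha\le\lambda$, the left side is at least $c\sqrt{(1+\alpha)/\lambda}$.
\end{corollary}

In \cite{BD} a customer receives her first phase on arrival. The state vector there is
\[
X^\circ=Z(\infty)+\sum_{i=1}^{Q(\infty)}e^{(J_i)},
\]
where the $J_i$ are i.i.d.\ with law $p$ and independent of $X(\infty)$. Before scaling, the diffusion there has drift $b$ and covariance $\lambda\Sigma_0$. Let $Y^\circ$ have its stationary distribution. The following corollary recovers the main result of \cite{BD} and extends it to $\alpha=0$.

\begin{corollary}\label{cor:HW}
Fix $k\ge0$, $\alpha\ge0$ and $\beta\in\R$, with $\beta>0$ if $\alpha=0$. There is $C=C(k,\alpha,\beta,p,\nu,P)$ such that, whenever $n=\lambda+\beta\sqrt\lambda$ and $g$ is locally Lipschitz with $|\nabla g(y)|\le1+|y|^k$,
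\[
\Big|\E g\Big(\frac{X^\circ-n\gamma}{\sqrt\lambda}\Big)-\E g\Big(\frac{Y^\circ-n\gamma}{\sqrt\lambda}\Big)\Big|\le\frac{C}{\sqrt\lambda}.
\]
\end{corollary}

Theorem~\ref{thm:main} and Corollaries~\ref{cor:K} and~\ref{cor:HW} are proved in Section~\ref{sec:proof}.

\begin{remark}
Theorem~1 of \cite{BD} is stated with a growth condition on the test function alone. Some control of its regularity is needed for a uniform bound, because one distribution is discrete and the other is continuous. This is why our conditions are on the gradient.
\end{remark}

\begin{remark}
One cannot in general replace $X(\infty)$ by $X^\circ$ in Theorem~\ref{thm:main}. Unless $p$ is a unit vector, the labels of the waiting customers add noise of order $\sqrt{Q(\infty)}$. This is unbounded when $\alpha=0$ and $\lambda\uparrow n$ with $n$ fixed. The labels do not affect the evolution of the system until service begins.
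\end{remark}

\section{Markov Representation}\label{sec:markov}
From now on $\lambda\ge1/2$; the remaining case is immediate (Remark~\ref{rem:small}). For a function $g$ of the state, $\E g$ means $\E g(X(\infty))$.

\subsection{Coordinates and Generators}
Put $\HH=\{u\in\R^d:e^Tu=0\}$ and
\[
\zeta=z-\theta\gamma,\quad \xi=s^--\bar s^-=-e^T\zeta,\quad \eta=s^+-\bar s^+,\quad w=\zeta+p\xi\in\HH,\quad v=s+m^Tw .
\]
Then $x-\bar x=\zeta+p\eta=w+p(s-\bar s)$. We use $(s,w)$ as affine coordinates. Thus $\partial_s$ is the derivative in direction $p$, and $\nabla_w$ collects the derivatives along $\HH$. For $i<d$, $\partial_i$ is the derivative in direction $e^{(i)}-e^{(d)}$. When $d=1$ all terms involving $w$ are absent. The variable $v$ equals the workload $m^Tx$ up to an additive constant.

Let $K=R-pr^T$, which maps $\R^d$ into $\HH$ and satisfies $K\gamma=0$. Let
\[
\psi(s)=\lambda-n+s^--\alpha s^+=\xi-\alpha\eta
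\]
be the Erlang-A drift. Since $\xi\eta\le0$, we have $|\psi|=|\xi|+\alpha|\eta|$. The drift is $b=-R\zeta-\alpha p\eta$, and the drifts of $s$, $w$ and $v$ are
\begin{equation}\label{eq:drifts}
b_s=\psi-r^T(\zeta+\xi\gamma),\qquad b_w=-K\zeta=-Kw+Kp\,\xi,\qquad m^Tb=\psi .
\end{equation}
Write $u_j=e^{(j)}-p$. The chain jumps from $(s,w)$ to $(s+\iota,w+u)$ at rate $a$ as follows.
\[
\begin{array}{l|c|c}
\text{event}&(\iota,u)&a\\\hline
\text{arrival, }s<0&(1,u_j)&\lambda p_j\\
\text{arrival, }s\ge0&(1,0)&\lambda\\
\text{phase change}&(0,u_j-u_i)&\nu_iP_{ij}z_i\\
\text{completion, }s\le0&(-1,-u_i)&r_iz_i\\
\text{completion, }s>0&(-1,u_j-u_i)&r_iz_ip_j\\
\text{abandonment}&(-1,0)&\alpha s^+
\end{array}
\]
A sum $\sum a\,(\cdots)$ runs over this table. The chain has drift $b$, and its total jump rate is at most $C(\lambda+|\zeta|+\alpha|\eta|)$. With $w$ fixed, let $\Delta F(s)=F(s)-F(s-1)$ and $\Delta^2F(s)=F(s+1)-2F(s)+F(s-1)$. The two generators are
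\begin{align}
G_XF&=\lambda\Delta^2F+b_s\Delta F+\sum a\,[F(s+\iota,w+u)-F(s+\iota,w)],\label{eq:GX}\\
G_YF&=\lambda\partial_s^2F+b_s\partial_sF+b_w^T\nabla_wF+\Sigma_{sw}^T\nabla_w\partial_sF+\tfrac12\operatorname{tr}(\Sigma_{ww}\nabla_w^2F).\label{eq:GY}
\end{align}
Here, with $\Pi=\sum_jp_ju_ju_j^T$,
\[
\Sigma_{sw}=\theta\sum_i\gamma_ir_iu_i,\qquad
\Sigma_{ww}=\theta\Big(\Pi+\sum_i\gamma_ir_iu_iu_i^T+\sum_{i,j}\gamma_i\nu_iP_{ij}(u_j-u_i)(u_j-u_i)^T\Big);
\]
see \eqref{eq:form1}. Since $\sum_jp_ju_j=0$, the table gives
\begin{equation}\label{eq:second}
\begin{gathered}
\sum a\iota^2\doteq2\lambda+\alpha\eta,\qquad \sum a\iota u\doteq\Sigma_{sw},\\
\sum auu^T\doteq\Sigma_{ww}+\big(\lambda\ind{s<0}-r^Tz\ind{s\le0}\big)\Pi,
\end{gathered}
\end{equation}
where $\doteq$ means equality up to a linear function of $\zeta$ whose coefficients depend only on $(p,\nu,P)$.

All moments of $X(\infty)$ are finite. For $\alpha>0$ this follows from $\alpha(j+1)\Prob(s=j+1)\le\lambda\Prob(s=j)$, and for $\alpha=0$ from \eqref{eq:Wdrift} below. Therefore \cite[Proposition 3]{GlZ}
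\begin{equation}\label{eq:bar}
\E G_XF=0\quad\text{for every polynomially bounded }F .
\end{equation}

\subsection{Four Cases and a Weight}
Put $\beta=(n-\lambda)/\sqrt\lambda$ and $L=\ell/\sqrt\lambda\asymp1+1/(\beta^++\sqrt\alpha)$. Fix a small $\alpha_0\in(0,1)$ and a constant $\kappa\ge10\max_i\nu_i$, both depending only on $(p,\nu,P)$. Any sufficiently small $\alpha_0$ and any such $\kappa$ will do. Note that $\kappa\ge10$. We distinguish
\[
\begin{array}{ll}
\text{Case 1: }\alpha\le\alpha_0,\ |\beta|\le1;\qquad&\text{Case 2: }\alpha\le\alpha_0,\ |\beta|>1;\\
\text{Case 3: }\alpha>\alpha_0,\ \lambda\le\kappa n;&\text{Case 4: }\alpha>\alpha_0,\ \lambda>\kappa n.
\end{array}
\]
In Case 1, $n/3\le\lambda\le3n$. In Cases 3 and 4, $L\asymp1$. Directly from the definitions,
\begin{equation}\label{eq:psi}
\alpha L^2\le C\quad\text{and}\quad|\psi|\le C\sqrt\lambda\,V\qquad\text{if }\alpha\le1 .
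\end{equation}

The symbol $\cV$ stands for a function $CV^j$. Like $C$, the exponent $j$ may change between occurrences and does not depend on $(\lambda,n,\alpha)$. With the same convention,
\[
\cM=\cV\cdot\big(1+L(1+|s|/\sqrt\lambda)^{-3}\big)\ \text{ in Case 1},\qquad \cM=\cV\ \text{ in Cases 2--4}.
\]
Thus $\cV\cM\le\cM$. Since $V(x+y)\le CV(x)(1+|y|/\sqrt\theta)$, we also have
\begin{equation}\label{eq:slow}
\cM(x+y)\le\cM(x)\qquad\text{whenever }|y|\le\sqrt\theta\,\cV(x).
\end{equation}

In Cases 3 and 4, define $\sigma>0$ and $\omega$ by
\[
\sigma\min_\pm|\psi(\bar s\pm\sigma)|=\lambda,\qquad \omega(s)=(\sigma+|s-\bar s|)/\lambda .
\]
From $|\psi(s)|\ge\alpha_0|s-\bar s|$ and $\psi(\bar s-t)\le\lambda+t$ for $t\ge0$, we get $1/2\le\sigma\le C\sqrt\lambda$. In particular $\omega\le\cV$, and $\omega(s+t)\le3\omega(s)$ for $|t|\le1$.

\section{The Generator Coupling}\label{sec:stein}

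\subsection{Poisson Equation}
Fix $h$ as in Theorem~\ref{thm:main}. We may assume that $k\ge2$ and $\E h(Y(\infty))=0$. The following lemma is proved in Section~\ref{app:grad}.

\begin{lemma}\label{lem:grad}
There is a function $f=f_0+f_1\in C^2(\R^d)$ such that $G_Yf=h$ in Cases 1--3, and $|G_Yf-h|\le(1+s^-)\cV$ in Case 4. Here $f_0$ is a smooth function of $v$ alone, $f_0=0$ in Cases 3 and 4, and
\begin{equation}\label{eq:f1}
|\nabla f_1|+\sqrt\theta\,|\nabla^2f_1|\le\cM .
\end{equation}
In addition:
\begin{itemize}
\item[(a)] In Cases 1 and 2, $\sqrt\lambda\,|\partial_s^2f_1|\le\cM$ and
\[
(|\psi|+\lambda/\ell)|f_0''|+\lambda|f_0'''|+\lambda^{3/2}|f_0''''|+|\nabla G_Yf_0|\le\cM .
\]
\item[(b)] In Case 3, $\partial_sf=g_0+\sqrt\theta\sum_{i=1}^{d-1}\partial_ig_i$ for continuous functions $g_0,\dots,g_{d-1}$ that satisfy $|\psi g_i|+\lambda|\partial_sg_i|\le\lambda\omega\cV$.
\item[(c)] In Case 4, $\alpha|\partial_sf|+\sqrt{\alpha\lambda}\,|\partial_s^2f|\le\cV$.
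\end{itemize}
\end{lemma}

\subsection{Comparing the Generators}
Let $U_0$ have density $(1-|t|)^+$. Let $U_1$ and $U_2$ be uniform on the lattice cell
\[
\Big\{\sum_{i<d}t_i(e^{(i)}-e^{(d)}):\ |t_i|\le1/2\Big\}.
\]
Take these variables independent of each other and of $X(\infty)$, and put
\[
\cA\phi(x)=\E\phi(x+U_1),\qquad X'=X(\infty)+pU_0+U_1+U_2 .
\]
The reason for choosing $U_0$ is the exact identity $\int(1-|t|)^+F''(s+t)\,dt=\Delta^2F(s)$. The corresponding error in the drift term is
\[
\cT g(s)=\int_{-1}^1(1-|t|)(\psi g)(s+t)\,dt-\psi(s)\int_{-1}^0g(s+t)\,dt ,
\]
where $\cT$ acts with $w$ fixed. Write $g^*(s)=\sup_{|t|\le1}|g(s+t)|$. For integer $s$,
\begin{align}
|\cT g|&\le(1+\alpha)g^*+2|\psi|(\partial_sg)^*,\label{eq:T1}\\
|\cT g|&\le\big(1+\alpha\ind{s\ge1}+2|\psi|\big)(\partial_sg)^*+2\cdot\ind{s=0}(\psi g)^* .\label{eq:T2}
\end{align}
The first bound holds because $\psi$ is $(1+\alpha)$-Lipschitz. For the second, if $s\ne0$ then $\psi$ is affine on $[s-1,s+1]$, and we use $\E U_0=0$. If $s=0$, we bound the two integrals separately.

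\begin{lemma}\label{lem:gen}
With $f_0$ and $f_1$ as in Lemma~\ref{lem:grad},
\[
|\E G_Yf_0(X')|\le C\qquad\text{and}\qquad\big|\E G_Yf_1(X')-\E\,\cT\partial_s\cA^2f_1\big|\le C .
\]
\end{lemma}

The proof is in Section~\ref{app:gen}. Its main tool is the estimate of the next section.

\section{Smoothness in the Phase Directions}\label{sec:twin}
Give each customer two independent copies $J$ and $J'$ of the phase process. Both start when she enters service, and each is absorbed in a state $0$. The first copy determines her service. The second, her \emph{twin}, has no effect on the system.

Run until $J$ is absorbed, the pair $(J,J')$ is another phase-type representation of the same service time. Its phases are $(i,j)$ with $1\le i\le d$ and $0\le j\le d$. We mark the associated objects with a hat. Then
\[
\hat\gamma_{ij}=\int_0^\infty\Prob(J(t)=i)\,\Prob(J(t)=j)\,dt>0,\qquad \hat\zeta_{ij}=\hat Z_{ij}-\theta\hat\gamma_{ij},\qquad \zeta_i=\sum_j\hat\zeta_{ij},
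\]
and $\hat\gamma_{ij}=\hat\gamma_{ji}$ for $i,j\ge1$. The quantities $s,\bar s,\theta,\ell,\psi$ and $\omega$ are the same in both representations. We choose $\alpha_0$ and $\kappa$ to serve both. Then $\cM\le\hat\cM$, and \emph{every moment bound that we prove for $\cM$ also holds for $\hat\cM$}.

\begin{lemma}\label{lem:twin}
Let $\phi:\Z\times\HH\to\R$ be continuous in $w$, with $|\phi|\le g(s)\cM$ for a polynomially bounded $g$. Let $q$ be a fixed polynomial. Then, for $j=1,2$,
\[
\big|\E\big[q(\zeta/\sqrt\theta)\,\nabla_w^j\cA^j\phi\big]\big|\le\theta^{-j/2}\,\E[g(s)\hat\cM].
\]
\end{lemma}

\begin{proof}
Fix $i<d$, and put $u=e^{(i)}-e^{(d)}$ and $\hat u=e^{(i,d)}-e^{(d,i)}$. For a function $F$ of $(s,\hat Z)$, write $F_+=F(s,\hat Z+\hat u)$. We claim that
\begin{equation}\label{eq:swap}
\E[\hat Z_{di}F_+]=\E[\hat Z_{id}F].
\end{equation}
Start the system empty, and fix a time $t$ and a customer. Exchanging her two phase processes preserves the law of the primitives and does not change the time at which she enters service. If she is in service in phase $(d,i)$ at time $t$, then after the exchange she is in service in phase $(i,d)$, and conversely. In both situations she has held her server without interruption, so all other customers have the same history up to time $t$. Summing over customers proves \eqref{eq:swap} at time $t$. Letting $t\to\infty$ gives \eqref{eq:swap} for finitely supported $F$. Dominated convergence extends it to polynomially bounded $F$.

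Put $y=\hat\zeta/\sqrt\theta$. Since $\hat\gamma_{id}=\hat\gamma_{di}$, identity \eqref{eq:swap} reads
\[
\E[F_+-F]=\frac{1}{\hat\gamma_{id}\sqrt\theta}\,\E[y_{id}F-y_{di}F_+].
\]
Take $F=q(y)\phi(x)$, with $q$ any polynomial in $y$. The shift by $\hat u$ moves $x$ to $x+u$ and changes $q(y)$ by $\theta^{-1/2}$ times a polynomial. Hence
\begin{equation}\label{eq:parts}
\E\big[q(y)(\phi(x+u)-\phi(x))\big]=\theta^{-1/2}\,\E\big[q_1(y)\phi(x)+q_2(y)\phi(x+u)\big],
\end{equation}
where $q_1$ and $q_2$ are polynomials of bounded degree with bounded coefficients.

Finally, $\partial_i\cA\phi(x)=\phi_i(x+u)-\phi_i(x)$, where $\phi_i(x)$ is the average of $\phi$ over one face of the cell centered at $x$. So each entry of $\nabla_w^j\cA^j\phi$ is a $j$-fold lattice difference of a local average of $\phi$. Apply \eqref{eq:parts} $j$ times and use \eqref{eq:slow}.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proof}
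The last ingredient is a set of moment bounds, proved in Section~\ref{app:mom}. Put
\[
\Theta(s)=\theta+(\lambda-\theta)s^- .
\]

\begin{lemma}\label{lem:mom}
For every choice of the exponent in $\cV$ and $\cM$:
\begin{itemize}
\item[(a)] $\E\cV(Y(\infty))\le C$ and $\E[\Theta\cM]\le C\theta$. In particular $\E\cM\le C$.
\item[(b)] $\E\psi^2\le C(1+\alpha)\lambda$.
\item[(c)] In Case 3, $\E\big[(|\psi|+\lambda\ind{s=0}+\alpha\ind{s\ge1})\,\omega\cV\big]\le C$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:mom}(a), $|\E h(X')-\E h|\le C$. In Case 4 we have $1+s^-\le\Theta/\theta$. So in all cases Lemmas~\ref{lem:grad} and~\ref{lem:gen} give
\[
\E h=\E G_Yf(X')+O(1)=\E\,\cT\partial_s\cA^2f_1+O(1).
\]
It remains to bound the last expectation.

In Cases 1 and 2, \eqref{eq:T1}, \eqref{eq:psi}, \eqref{eq:f1} and Lemma~\ref{lem:grad}(a) give $|\cT\partial_s\cA^2f_1|\le\cM$, which has bounded mean.

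In Case 4, \eqref{eq:T1} and Lemma~\ref{lem:grad}(c) give the bound $(1+|\psi|/\sqrt{\alpha\lambda})\cV$. Its mean is bounded by Lemma~\ref{lem:mom}(a),(b) and the Cauchy--Schwarz inequality.

In Case 3, $\cT$ commutes with $\cA$ and $\partial_i$, so
\[
\cT\partial_s\cA^2f_1=\cA^2\cT g_0+\sqrt\theta\sum_{i=1}^{d-1}\partial_i\cA(\cA\cT g_i).
\]
By \eqref{eq:T2} and Lemma~\ref{lem:grad}(b),
\[
|\cT g_i|\le\big(1+|\psi|+\lambda\ind{s=0}+\alpha\ind{s\ge1}\big)\omega\cV .
\]
Lemma~\ref{lem:twin} removes the factor $\sqrt\theta$, and Lemma~\ref{lem:mom}(a),(c) bounds what is left.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:K}]
Put $\delta=\sqrt{(1+\alpha)/\lambda}$. For the upper bound we may assume that $\delta\le1$. By \eqref{eq:drifts} and Lemma~\ref{lem:mom}, $\E|b_s|\le C\delta\lambda$. For an integer $j$, applying \eqref{eq:bar} to $(s-j)^+$ gives $\Prob(s=j)\le C\delta$. So it suffices to compare the two probabilities of $\{s>j\}$ for integer $j$.

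We choose a Lipschitz function $g(s)$ such that $|g|\le C\sqrt\lambda$, $|g'|\le C$, $\E|\cT g|\le C\delta\lambda$, and
\[
h_0=\ind{s>j}-g'-\psi g/\lambda
\]
is locally Lipschitz with $|h_0'|\le CV/\sqrt\lambda$.
\begin{itemize}
\item If $\alpha\le1$, take $g=(s-j)^+e^{-(s-j)/\sqrt\lambda}$, and use \eqref{eq:psi} and \eqref{eq:T1}.
\item If $\alpha>1$, take $g=\lambda\cS1_{(j,\infty)}$, with $\cS$ as in \eqref{eq:S}. Then $h_0$ is constant. By \eqref{eq:Sbound}, $|g|\le2\sigma$, $|\psi g|\le\lambda$ and $|g'|\le2$. Now use \eqref{eq:T2} and $\Prob(s=0)\le C\delta$.
\end{itemize}
Let $F'=g$ and $h=h_0-(b_s-\psi)g/\lambda$. Then $|\nabla h|\le CV/\sqrt\lambda$, and
\[
\frac{G_YF}{\lambda}=\ind{s>j}-h,\qquad
\frac{G_XF}{\lambda}=\ind{s>j}+\tfrac12\ind{s=j}-h-\frac{\cT g}{\lambda}+O\Big(\frac{V}{\sqrt\lambda}\Big).
\]
The first expression has mean zero at $Y(\infty)$, and the second at $X(\infty)$. Theorem~\ref{thm:main} applied to $c\sqrt\lambda\,h$ gives the upper bound.

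If $\lambda\ge2n$ and $1\le\alpha\le\lambda$, then $|s-\bar s|\le s^-+|\psi|/\alpha$. Lemma~\ref{lem:mom} gives $\E|s-\bar s|\le C\sqrt{\lambda/\alpha}$. So $e^TX(\infty)$ has an atom of mass at least $c\sqrt{\alpha/\lambda}$, whereas $e^TY(\infty)$ has no atoms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HW}]
In this proof constants may depend on $\alpha$ and $\beta$. Discarding finitely many $n$, we may assume that $\lambda\ge1/2$ and that we are not in Case 4. Then $L\asymp1$, $\theta\asymp\lambda$, $s^+\le C\sqrt\lambda V$ and $V\asymp1+|x-n\gamma|/\sqrt\lambda$. By mollification we may take $g$ smooth. Theorem~\ref{thm:main} applies to a constant multiple of $h(x)=\sqrt\lambda\,g((x-n\gamma)/\sqrt\lambda)$, which we center so that $\E h(Y(\infty))=0$.

We have $X^\circ=X(\infty)+\sum_{i\le Q(\infty)}u_{J_i}$. Given $X(\infty)$, the $L^j$ norms of the partial sums are $O(\sqrt{s^+})$. Replacing $h$ by $\cA h$ therefore changes $\E h(X^\circ)$ and $\E h$ by $O(1)$. Now add the centered vectors $u_{J_i}$ one at a time and expand to second order. This writes $\E\cA h(X^\circ)-\E\cA h$ as $\sum_{i<d}\E\,\partial_i\cA\phi_i$ with $|\phi_i|\le s^+\cV$. By Lemma~\ref{lem:twin} it is $O(1)$. Hence $\E h(X^\circ)=O(1)$.

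Lemma~\ref{lem:grad} gives $|\nabla^2f|\le\cV/\sqrt\lambda$, and $|\Sigma-\lambda\Sigma_0|\le C\sqrt\lambda$. The law of $(Y^\circ-n\gamma)/\sqrt\lambda$ does not depend on $\lambda$. It has all moments, because \eqref{eq:Wdrift} and \eqref{eq:Ymom} use only that the covariance is $O(\lambda)$. Therefore
\[
\E h(Y^\circ)=\E G_Yf(Y^\circ)=\tfrac12\E\operatorname{tr}\big((\Sigma-\lambda\Sigma_0)\nabla^2f(Y^\circ)\big)=O(1).\qedhere
\]
\end{proof}

\appendix
\section{Proofs}\label{app}
Throughout, $\Upsilon$ is a fixed smooth nonincreasing function equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. The semigroup of $Y$ is $\cP_t$.

\subsection{Quadratic Forms}\label{app:forms}
For $y\in\R^d$ and $g=\Gamma^{-1}y$, the relation $R\gamma=p$ gives
\begin{align}
2y^T\Gamma^{-1}Ry=g^T\Sigma_0g&=\sum_i(p_i+\gamma_ir_i)g_i^2+\sum_{i,j}\gamma_i\nu_iP_{ij}(g_i-g_j)^2,\label{eq:form1}\\
2y^T\Gamma^{-1}Ky&=\sum_{i,j}\gamma_i(\nu_iP_{ij}+r_ip_j)(g_i-g_j)^2 .\notag
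\end{align}
Every phase can be reached from $p$. So the first form vanishes only for $g=0$, and the second only for constant $g$. Thus
\begin{equation}\label{eq:forms}
y^T\Gamma^{-1}Ry\ge c|y|^2,\qquad y^T\Gamma^{-1}Ky\ge c|y-(e^Ty)\gamma|^2 .
\end{equation}
In particular $K$ is invertible on $\HH$, and $|e^{-Kt}u|\le Ce^{-c_Kt}|u|$ for $u\in\HH$ and some $c_K>0$.

Define the inner product $\langle y,y'\rangle=(R^{-1}y)^T\Gamma^{-1}(R^{-1}y')$, with norm $\|\cdot\|$. Passing between the two quadratic forms by conjugation with $R$ follows \cite[Section 4]{DG}. We have $\langle p,y\rangle=m^Ty$, $\|p\|=1$ and $\langle y,Ry\rangle\ge c|y|^2$. Let $\delta$ denote the difference between the values at two points. Since $\delta\xi\,\delta\eta\le0$, for $\alpha\le\alpha_0$ we get
\begin{equation}\label{eq:contract}
\begin{split}
\langle\delta x,\delta b\rangle&=-\langle\delta\zeta,R\,\delta\zeta\rangle-|\delta\xi\,\delta\eta|-\alpha(\delta\eta)^2-\alpha\,\delta\eta\,m^T\delta\zeta\\
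&\le-c|\delta\zeta|^2-|\delta\xi\,\delta\eta|-\tfrac\alpha2(\delta\eta)^2 .
\end{split}
\end{equation}

\subsection{Proof of Lemma~\ref{lem:mom} (Moment Bounds)}\label{app:mom}
Let $\cL$ denote either $G_X$ or $G_Y$, and let $k\ge2$ be arbitrary. If $F,F_1\ge0$ and $\cL F\le C-F_1$, then the stationary mean of $F_1$ is at most $C$ \cite{GlZ}. Put
\[
W=\Big(1+\frac{\|x-\bar x\|^2}{\ell^2}\Big)^{1/2},\qquad \Omega=\Big(1+\frac{w^T\Gamma^{-1}w}{\theta}\Big)^{1/2},\qquad W_0=1+\frac{\bar s^+}{\ell}.
\]
Then $W+\Omega\le CV$. Transitions with $u\ne0$ have total rate at most $C(\theta+|\zeta|)+(\lambda-\theta)\ind{s<0}$. So \eqref{eq:drifts}, \eqref{eq:forms}, Taylor's formula and Young's inequality give
\begin{equation}\label{eq:Odrift}
\cL\Omega^k\le-c\Omega^k+C+C\Big(\frac{|\xi|}{\sqrt\theta}\Big)^k+C\,\frac{\lambda-\theta}{\theta}\ind{s<0}\Omega^{k-2}.
\end{equation}
Here $c$ does not depend on $k$, and the last term is absent for $G_Y$.

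\paragraph{Step 1: polynomial moments in Cases 1 and 2.}
Apply \eqref{eq:contract} to $x$ and $\bar x$, and note that $|\xi\eta|\ge(n-\lambda)^+|\eta|$. The second-order terms of $\cL W^{k+1}$ are at most $CW^{k-1}\ell^{-2}(\lambda+|\zeta|+\alpha|\eta|)$. Therefore
\begin{equation}\label{eq:Wdrift}
\cL W^{k+1}\le\frac{W^{k-1}}{\ell^2}\Big(C\lambda-c\big(|\zeta|^2+(n-\lambda)^+|\eta|+\alpha\eta^2\big)\Big)\le\frac{C-cW^k}{L^2}.
\end{equation}
The last step uses $|\zeta|^2\ge2\sqrt\lambda|\zeta|-\lambda$, $\alpha\eta^2\ge2\sqrt{\alpha\lambda}|\eta|-\lambda$ and the definition of $\ell$. We now construct $\Psi\ge0$ such that
\begin{equation}\label{eq:Psi}
\cL\Psi\le-c\Psi+CW^{2k},\qquad \Psi\le CV^k,\qquad V^k\le C(\Psi+W^{2k}).
\end{equation}
Together with \eqref{eq:Wdrift}, this bounds the mean of $V^k$ under both stationary laws. It also gives
\begin{equation}\label{eq:PV}
\cP_tV^k\le C(1+t)V^{2k}.
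\end{equation}

\emph{Case 2.} If $\beta>1$, then $\ell\le C\sqrt\theta$. If $\beta<-1$, then $\xi=s^-$ and $|\beta|\ge c\sqrt{\lambda/\theta}$, so on $\{s\le0\}$
\[
CW\ge\bar s/\ell\asymp|\beta|/\sqrt\alpha\ge c\ell/\sqrt\theta .
\]
In both situations
\begin{equation}\label{eq:case2}
\ell\ind{s\le0}\le C\sqrt\theta\,W,\qquad|\xi|\le C\sqrt\theta\,W^2,\qquad V\le C(\Omega+W^2).
\end{equation}
By \eqref{eq:Odrift}, $\Psi=\Omega^k$ satisfies \eqref{eq:Psi}.

\emph{Case 1.} A tilde will mean division by $\sqrt\lambda$. Put
\[
\rho=\big(1+\|p\tilde s+\tilde w\|^2\big)^{1/2},\qquad B=\rho-\tilde v .
\]
The decomposition $ps+w=pv+(w-pm^Tw)$ is orthogonal, so $1\le\rho^2-\tilde v^2\asymp\Omega^2$. Also $1+|\tilde\zeta|\asymp\Omega+\tilde v^-$. Treating $v\ge0$ and $v<0$ separately, we get
\begin{equation}\label{eq:B}
B\asymp\frac{1+|\tilde\zeta|^2}{\rho},\qquad \frac1{2\rho}\le B\le C(1+|\tilde\zeta|),\qquad \rho\le CB\ \text{ on }\{s\le0\}.
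\end{equation}
Since $w-pm^Tw=\zeta-pm^T\zeta$, the same decomposition gives
\[
\rho\,b^T\nabla B=-B\tilde\psi-\langle\tilde\zeta,R\tilde\zeta\rangle-\tilde\xi\,m^T\tilde\zeta .
\]
Here $\tilde\psi=\tilde s^--\beta-\alpha\tilde s^+$ and $\tilde\xi=\tilde s^--\beta^+$. The terms containing $\tilde s^-$ add up to $-\tilde s^-(B+m^T\tilde\zeta)=-\tilde s^-(\rho+\beta^+)\le0$. So, for $\alpha_0$ small,
\[
b^T\nabla B\le\frac{-c|\tilde\zeta|^2+C(1+|\tilde\zeta|)}{\rho}+C\alpha B\le-cB+\frac C\rho .
\]
With derivatives taken in the scaled variables,
\[
|\nabla B|^2\le CB/\rho,\qquad|\nabla^2B|\le C/\rho,\qquad|\partial_sB|=B/\rho,\qquad|\partial_s^2B|\le2B/\rho^2 .
\]
In particular a jump changes $B$ and $\rho$ by bounded factors. Abandonments change only $s$ and have rate at most $C\lambda\rho$. All other rates are at most $C\lambda$. Hence the second-order terms of $\cL B^k$ are at most $C(B^{k-1}+B^k)/\rho$. This is at most $\epsilon B^k+C_\epsilon\rho^{-k}$, by Young's inequality and because $B\le2\rho$. Therefore
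\begin{equation}\label{eq:Bdrift}
\cL B^k\le-cB^k+C\rho^{-k}.
\end{equation}
As $|\tilde\xi|\le1+CB$, the function $\Psi=\Omega^k+C_1B^k$ satisfies \eqref{eq:Psi} for large $C_1$.

\paragraph{Step 2: $\E\cM\le C$ in Case 1.}
We have $\rho\le CV(1+|\tilde s|)$ and $V\le C(W+\Omega+B)$. So it suffices to show, for $k\ge3$, that $W^k\rho^{-3}$, $B^k$ and $\Omega^k\rho^{-3}$ have means at most $C/L$. Since $\beta^++\sqrt\alpha\le C/L$,
\begin{equation}\label{eq:smalldrift}
|\tilde\psi-\tilde s^-|=|\beta^++\alpha\tilde\eta|\le CW/L .
\end{equation}
Also $W\le C(W_0+\rho/L)$ and $W_0\le C(W+\tilde v^+/L)$.

Let the constant $A\ge1$ bound the jumps of $\tilde v$. Apply \eqref{eq:bar} to $F(\tilde v)$, where
\[
F'(t)=\big(2+t(1+t^2)^{-1/2}\big)\,\Upsilon\big(t/(AL)\big).
\]
Then $0\le F'\le3$, and $F''(t)\ge(1+t^2)^{-3/2}\ind{t\le2AL}-(C/L)\ind{t\le3AL}$. Arrivals increase $v$ by at least $c$, and the total jump rate is at most $C\lambda W$. Dropping the nonnegative term $\tilde s^-F'$ and using \eqref{eq:smalldrift}, we obtain
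\[
\E[\rho^{-3};\ \tilde v\le L]\le\frac CL\,\E[W;\ \tilde v\le4AL]\le\frac{C\,\E W^{k+1}}{LW_0^k}.
\]
Splitting according to whether $\rho\le L$ now gives $\E[W^k\rho^{-3}]\le C/L$. Then \eqref{eq:Bdrift} gives $\E B^k\le C/L$.

Next, $|\tilde b|\le C(1+|\tilde\zeta|+\alpha\rho)$. By \eqref{eq:Odrift} and the product rule,
\[
G_X(\Omega^k\rho^{-3})\le\rho^{-3}\big(-(c-C_2\alpha)\Omega^k+C+CB^k\big)+C(1+|\tilde\zeta|)\Omega^k\rho^{-4},
\]
with $c$ and $C_2$ independent of $k$. Take $\alpha_0\le c/(2C_2)$. By \eqref{eq:B}, $(1+|\tilde\zeta|)/\rho\asymp(B/\rho)^{1/2}$. So the last term is at most $(c/4)\Omega^k\rho^{-3}$ where $B/\rho$ is small, and at most $CB^k$ elsewhere. Taking expectations gives $\E[\Omega^k\rho^{-3}]\le C/L$.

\paragraph{Step 3: moments of $x-\bar x$ in Cases 3 and 4.}
We deduce these from a contraction of the fluid model, in the spirit of \cite{GZ,BL,DDG}. Let $x(t)=x(0)+\int_0^tb(x)\,du+M(t)$ with $M$ c\`adl\`ag, and let $\dot x'=b(x')$. We claim that, uniformly in $\alpha$,
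\begin{equation}\label{eq:path}
\sup_{t\le T}|x(t)-x'(t)|\le C_T\Big(|x(0)-x'(0)|+\sup_{t\le T}|M(t)|\Big).
\end{equation}
Indeed, $b$ is a $C$-Lipschitz map minus $\alpha ps^+$. Write $s-s'=g-I$, where $I(t)=\alpha\int_0^t(s^+-(s')^+)\,du$. The derivative of $I$ has the sign of $g-I$, so $|I(t)|\le\sup_{u\le t}|g(u)|$. Gronwall's inequality now gives \eqref{eq:path}.

Consider a fluid solution $\dot x=b(x)$, and put $y=x-\bar x$ and
\[
\mathcal E=(z-\lambda\gamma)^T\Gamma^{-1}(z-\lambda\gamma)-(\lambda-\theta)^2=\zeta^T\Gamma^{-1}\zeta+2(\lambda-\theta)s^- .
\]
For almost every $t$, $\dot z=-R(z-\lambda\gamma)$ if $s<0$, and $\dot z=-K(z-\lambda\gamma)$ if $s\ge0$. So \eqref{eq:forms} and \eqref{eq:drifts} give
\[
\dot{\mathcal E}\le-c|\zeta+\xi\gamma|^2,\qquad\frac{d}{dt}(s-\bar s)^2\le-\alpha_0(s-\bar s)^2+C|\zeta+\xi\gamma|^2 .
\]
It follows that $\int_{t_0}^\infty|y|^2dt\le C\big(|y(t_0)|^2+(\lambda-\theta)s^-(t_0)\big)$ for every $t_0$.

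By \eqref{eq:path}, $|y|\le C|y(0)|$ on $[0,1]$. If $s^-$ vanishes somewhere in $[0,1]$, take $t_0$ there. Otherwise $\dot s=\lambda-\theta-r^T\zeta$ on $[0,1]$, so $\lambda-\theta\le C|y(0)|$, and we take $t_0=0$. Either way $\int_0^\infty|y|^2dt\le C|y(0)|^2$. By \eqref{eq:path} again, $|y(t)|^2\le C\int_{t-1}^t|y|^2\le C|y(0)|^2$ for $t\ge1$. Applying this from every starting time gives $T|y(T)|^2\le C\int_0^T|y|^2\le C|y(0)|^2$. So there is a constant $T$ with $|y(T)|\le|y(0)|/2$.

For the diffusion, iterating this bound together with \eqref{eq:path} gives
\begin{equation}\label{eq:Ymom}
\big(\E_x|Y(t)-\bar x|^k\big)^{1/k}\le C\big(e^{-ct}|x-\bar x|+\sqrt\lambda\big).
\end{equation}
For the stationary chain, let $\mu_k=(\E|x-\bar x|^k)^{1/k}<\infty$, and let $M$ be its martingale part. The number of departures in $[0,T]$ is the number of arrivals plus $s(0)-s(T)$. Phase changes have intensity at most $C(\theta+|\zeta|)$. So the number of jumps in $[0,T]$ has $L^{k/2}$ norm at most $C(1+\lambda+\mu_k)$. The Burkholder--Davis--Gundy inequality and \eqref{eq:path} give $\mu_k\le\mu_k/2+C(1+\lambda+\mu_k)^{1/2}$. Hence $\mu_k\le C\sqrt{1+\lambda}$.

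In Case 3, $V\asymp1+|x-\bar x|/\sqrt\lambda$. So $\cV$ has bounded mean under both stationary laws.

\paragraph{Step 4: idle servers when $\lambda>\kappa n$.}
Let $j\ge0$, and choose a constant $A$ so that a jump multiplies $\Omega_A=(A+\Omega)^j$ by at most $1.1$. Consider $F=(2^{s^-}-1)\Omega_A$. An arrival at $s<0$ decreases $F$ by at least $0.45\cdot2^{s^-}\Omega_A$. Service events at $s\le0$ have total rate at most $n\max_i\nu_i\le\lambda/10$, and each increases $F$ by at most $2.2\cdot2^{s^-}\Omega_A$. No other transition changes $F$. So \eqref{eq:bar} gives
\begin{equation}\label{eq:geom}
\lambda\,\E[2^{s^-}\Omega^j;\ s<0]\le Cn\,\E[\Omega^j;\ s=0].
\end{equation}
With $j=0$ this bounds all moments of $\xi=s^-$. Then \eqref{eq:Odrift} and \eqref{eq:geom} give $\E\Omega^k\le C+C\E\Omega^{k-2}$. Hence $\E\cV\le C$ in Case 4.

For the diffusion in Case 4, apply stationarity to $(s^-)^{k+1}$. With expectations at $Y(\infty)$,
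\[
(\lambda-n)\E(s^-)^k\le k\lambda\E(s^-)^{k-1}+C\E\big[(s^-)^{k-1}|x-\bar x|^2\big]\le C\lambda\big(\E(s^-)^k\big)^{1-1/k},
\]
by H\"older's inequality and \eqref{eq:Ymom}. Thus
\begin{equation}\label{eq:Yidle}
\E\big(s(Y(\infty))^-\big)^k\le C\quad\text{in Case 4},
\end{equation}
and \eqref{eq:Odrift} gives $\E\cV(Y(\infty))\le C$.

\paragraph{Step 5: parts (b) and (c).}
In Cases 1 and 2, part (b) follows from \eqref{eq:psi}. Otherwise apply \eqref{eq:bar} to $(s-\bar s+\frac12)^2$. This gives
\[
\E\big[|\psi||s-\bar s|\big]\le\lambda+C\E\big[|\zeta||s-\bar s|\big]\le C\lambda ,
\]
and (b) follows because $|\psi|\le(1+\alpha)|s-\bar s|$.

For (c), let $s_0=\bar s\pm\sigma/2$, with the sign for which $|\psi(\bar s\pm\sigma)|=\lambda/\sigma$. Between $\bar s$ and $\bar s\pm\sigma$ we have $|\psi|\le\lambda/\sigma$. Elsewhere $s-s_0$ and $\psi$ have opposite signs, and $|s-s_0|\ge\lambda\omega/4$. Hence $\psi\cdot(s-s_0)\le C\lambda-\lambda\omega|\psi|/4$.

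Let $\chi=s^+$ if $\bar s\le0$, and $\chi=s^-$ otherwise. Put
\[
g(s)=(s-s_0+\tfrac12)^2-\tfrac14\lambda\omega(0)\chi(s).
\]
We have $\chi\le|s-\bar s|$, and $\omega(0)\le\omega(s)$ at integers with $\Delta\chi\ne0$. So at integers
\[
\psi\Delta g\le C\lambda-\tfrac14\lambda\omega|\psi|,\qquad \Delta^2g=2-\tfrac14\lambda\omega\ind{s=0}.
\]
For a large constant $C_1$, the function $F=C_1\lambda+g(s)+|w|^2$ satisfies $F\asymp\lambda V^2$ and $|\Delta g|^2\le CF$. Insert $F^{k+1}$ in \eqref{eq:GX}. By the mean value theorem, $\psi\Delta F^{k+1}$ equals $\psi\Delta g$ times a factor comparable to $F^k$. Also $\Delta^2F^{k+1}\le(k+1)F^k\Delta^2g+CF^k$. The remaining terms are $O(F^{k+1})$, because $|b_s-\psi|+|b_w|\le C|\zeta|$ and the rates with $u\ne0$ are $O(\lambda V)$. Therefore
\[
\lambda^{-k-1}G_XF^{k+1}\le CV^{2k+2}-cV^{2k}\omega\big(|\psi|+\lambda\ind{s=0}\big).
\]
Taking expectations bounds the first two terms in (c).

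For the third, let $s\ge1$. If $|s-\bar s^+|\ge1/2$, then $\alpha\le2|\psi|$. Otherwise $\bar s>1/2$, so $|\psi(\bar s\pm\sigma)|\ge\alpha/2$ for both signs. Then $\sigma\le2\lambda/\alpha$ and $\alpha\omega(s)\le4$.

\paragraph{Step 6: the rest of part (a).}
We must show that $\E[(\lambda-\theta)s^-\cM]\le C\theta$ when $\lambda>n$. If $\lambda>\kappa n$, this follows from \eqref{eq:geom}, since $V\le C(1+s^-)(\Omega+W_0)$ on $\{s<0\}$ and $\Omega+W_0\le CV$ on $\{s=0\}$. If $\lambda\le\kappa n$, note that $(\lambda-\theta)s^-\le|\psi|s^-$. In Cases 1 and 2 this is at most $C\theta V^2$, by \eqref{eq:psi}. In Case 3 it is at most $\lambda\omega|\psi|$, and (c) applies. \qed

\begin{remark}\label{rem:small}
If $\lambda<1/2$, then $n-\lambda>1/2$, $\ell\asymp1$ and $V\asymp1+|x-\bar x|$. For $\alpha\le\alpha_0$, the first inequality in \eqref{eq:Wdrift} holds with $C$ in place of $C\lambda$. For $\alpha>\alpha_0$, Step 3 applies unchanged. So all moments of $X(\infty)-\bar x$ and $Y(\infty)-\bar x$ are bounded, which proves Theorem~\ref{thm:main} for these $\lambda$.
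\end{remark}

\subsection{Proof of Lemma~\ref{lem:grad} (Gradient Bounds)}\label{app:grad}

\paragraph{Step 1: smoothing by the semigroup.}
We use coupling by change of measure \cite{ATW}. In the coordinates $(s,w)$, the drift is the sum of a $C$-Lipschitz map and the dissipative map $(-\alpha s^+,0)$. Let $t\le1$. Start $Y$ at $x$ and $Y'$ at $x'$ with the same Brownian motion. Until they meet, give $Y'$ an extra drift of size $C|x-x'|/t$ directed toward $Y$. They then meet by time $t$. Since $\Sigma\ge c\theta I$, Girsanov's theorem gives $\cP_t\phi(x')=\E[\mathcal Z\phi(Y(t))]$, where $\E\mathcal Z=1$ and $\E\mathcal Z^2\le\exp(C|x-x'|^2/(\theta t))$. The Cauchy--Schwarz inequality and the semigroup property now give, for all $t>0$,
\begin{gather}
|\nabla\cP_t\phi|\le C\big(\theta\min(t,1)\big)^{-1/2}(\cP_t\phi^2)^{1/2},\label{eq:bismut}\\
\|\cP_1(x,\cdot)-\cP_1(x',\cdot)\|_{TV}\le1-\tfrac12\exp(-C|x-x'|^2/\theta).\label{eq:TV}
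\end{gather}

In Cases 1 and 2 we also have
\begin{equation}\label{eq:PM}
(\cP_t\cM^2)^{1/2}\le(1+t)^Ce^{3\alpha t}\cM .
\end{equation}
In Case 2 this is \eqref{eq:PV}. In Case 1, $\tilde v(Y(t))$ has drift $-\alpha\tilde v+O(V)$ and bounded diffusion coefficient. Variation of constants gives
\[
1+|\tilde s(Y(0))|\le e^{\alpha t}\big(1+|\tilde s(Y(t))|\big)N_t,
\]
where $N_t/C$ is the sum of $V(Y(0))$, $V(Y(t))$, $\int_0^tV(Y(u))\,du$ and the absolute value of a centered normal variable of variance $O(t)$. Now \eqref{eq:PV} and H\"older's inequality give \eqref{eq:PM}.

The matrix $\Sigma$ is constant, and $b$ and $h$ are locally Lipschitz. By interior $L^q$ estimates, a locally Lipschitz weak solution of $G_Yf=h$ therefore lies in the Sobolev space $W^{3,q}_{\rm loc}$ for all $q<\infty$. So $f\in C^2$, and the It\^o--Krylov formula applies to $f$ and to its first derivatives. For such a function $g$, with $g$ and $G_Yg$ polynomially bounded, $g=\cP_1g-\int_0^1\cP_tG_Yg\,dt$. By \eqref{eq:bismut}, together with \eqref{eq:PM} or \eqref{eq:Ymom}, in Cases 1--3
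\begin{equation}\label{eq:gain}
|g|+|G_Yg|\le\cM\quad\Longrightarrow\quad|\nabla g|\le\cM/\sqrt\theta .
\end{equation}
Finally, integrating $\nabla h$ along the segment from $\bar x$ and using $\E h(Y(\infty))=0$ gives $|h|\le\ell\cV$.

\paragraph{Step 2: first derivatives in Cases 1 and 2.}
We construct a solution of $G_Yf=h$ such that
\begin{equation}\label{eq:first}
|\nabla f|\le L^2\cV,\qquad\big(L+|\nabla f|\big)\ind{s\le0}\le\cM .
\end{equation}
Drive two copies of $Y$ by the same Brownian motion. By \eqref{eq:contract}, their distance in $\|\cdot\|$ decays at rate at least $c_0\alpha$, and at rate at least $c_0(1+\alpha)$ while both are in $\{s<0\}$. Let $\tau$ be the lifetime of $Y$ when it is killed at rate $c_0(\alpha+\ind{s<0})$. Letting the two starting points merge gives $|\nabla\cP_th(x)|\le C\E_x[V^k(Y(t));\ t<\tau]$. By \eqref{eq:Psi}, the integral of this bound over $t\ge0$ is at most
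\[
C\big(\Psi(x)+\mathcal G(x)\big),\qquad\text{where}\quad\mathcal G(x)=\E_x\int_0^\tau W^{2k}(Y(t))\,dt .
\]

We first show that $\E_x\tau\le CL^2W(x)$. If $\sqrt\alpha\ge\beta^+$, then $\E_x\tau\le1/(c_0\alpha)\le CL^2$. Otherwise $\beta>0$ and $1/\beta\le2L$. Put $y(t)=(Y(t)-\bar x)/\sqrt\lambda$ and $\tau'=\min(\tau,T)$. By \eqref{eq:contract}, $\|y\|^2$ has drift at most $C$, so
\[
\E_x\|y(\tau')\|\le\|y(0)\|+C(\E_x\tau')^{1/2}.
\]
The process $m^Ty$ has drift at most $\tilde s^--\beta$. The killing rate is at least $c_0$ on $\{s<0\}$, so
\[
c_0\,\E_x\int_0^{\tau'}\tilde s^-dt\le\E_x\,\tilde s^-(Y(\tau'))\le\beta+C\E_x\|y(\tau')\| .
\]
Hence $\beta\E_x\tau'\le C\big(\beta+\|y(0)\|+(\E_x\tau')^{1/2}\big)$. Letting $T\to\infty$, we get $\E_x\tau\le C(1+\beta^{-2}+\|y(0)\|/\beta)\le CL^2W(x)$. With \eqref{eq:Wdrift}, this gives
\begin{equation}\label{eq:crude}
\mathcal G\le CL^2W^{2k+1}.
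\end{equation}

The functions $f_\epsilon=-\int_0^\infty e^{-\epsilon t}\cP_th\,dt$ solve $G_Yf_\epsilon=h+\epsilon f_\epsilon$. They have mean zero at $Y(\infty)$ and satisfy $|\nabla f_\epsilon|\le C(\Psi+\mathcal G)$. So a subsequence converges locally uniformly, as $\epsilon\to0$, to a solution $f$ with the same gradient bound. This proves the first part of \eqref{eq:first}. In Case 2 the second part follows from \eqref{eq:case2}.

In Case 1 we have $\rho+W_0\le CV$ and $L\cV\le\cM$ on $\{s\le0\}$. So we need to show that $\mathcal G\le L\cV$ there. Let $\ell_0=\epsilon L/W_0$ for a small constant $\epsilon$, and let $\mathcal O=\{\rho<\ell_0\}$. Outside $\mathcal O$ we have $L\le W_0\rho/\epsilon$, and \eqref{eq:crude} suffices. Inside $\mathcal O$ we have $W\le CW_0$, and we use the function
\[
\phi=B^3+\tilde v-C_1\big(\sqrt{1+\tilde v^2}-\tilde v\big)-\frac{\tilde v^2}{4\ell_0}+C_2 .
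\]
Put $a_0=m^T\Sigma m/(2\lambda)$, which is comparable to $1$ for all parameters. By \eqref{eq:B} and \eqref{eq:smalldrift}, $|\tilde\psi|\le CB\ind{s<0}+C\epsilon/\ell_0$ in $\mathcal O$. With \eqref{eq:Bdrift}, this gives in $\mathcal O$
\[
G_Y\phi\le-cB^3+(C-a_0C_1)\rho^{-3}-\frac{a_0}{2\ell_0}+C(1+C_1)\Big(B\ind{s<0}+\frac{\epsilon}{\ell_0}\Big).
\]
Choose $C_1$ large and then $\epsilon$ small. Then $G_Y\phi\le-c/\ell_0+C_3\ind{s<0}$, where $C_3$ does not depend on $C_2$. In the closure of $\mathcal O$,
\[
\tfrac34\rho+B^3-(1+C_1)B+C_2\le\phi\le C\rho^3 .
\]
Choose $C_2$ so that $\phi\ge\frac34\rho+C_3/c_0$. Then $G_Y\phi-c_0\ind{s<0}\phi\le-c/\ell_0$. If $\tau_{\mathcal O}$ is the exit time from $\mathcal O$, optional stopping gives
\[
\E_x\min(\tau,\tau_{\mathcal O})\le C\ell_0\rho^3,\qquad\Prob_x(\tau_{\mathcal O}<\tau)\le C\rho^3/\ell_0 .
\]
By the strong Markov property and \eqref{eq:crude},
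\[
\mathcal G\le CW_0^{2k+1}\rho^3\big(\ell_0+L^2/\ell_0\big)\le CLW_0^{2k+2}\rho^3\quad\text{in }\mathcal O .
\]
This completes the proof of \eqref{eq:first}.

\paragraph{Step 3: second derivatives in Cases 1 and 2.}
In this step we use the coordinates $(v,w)$. Then $\partial_v=\partial_s$, and the derivative in direction $u\in\HH$ with $v$ fixed is $D_u=(u-pm^Tu)^T\nabla$. Differentiating the Poisson equation and using \eqref{eq:drifts},
\[
G_YD_uf-D_{Ku}f=D_uh+m^Tu\,\big(\psi'(s)\partial_vf-\ind{s<0}D_{Kp}f\big).
\]
By \eqref{eq:first} and $\alpha L^2\le C$, the right side is at most $|u|\cM$ in absolute value. Now integrate $\frac{d}{dt}\cP_tD_{e^{-Kt}u}f$ over $t\ge0$. By \eqref{eq:PM}, with $3\alpha_0<c_K$, we get $|Df|\le\cM$. Then \eqref{eq:gain} gives
\begin{equation}\label{eq:Df}
|Df|+\sqrt\theta\,|\nabla Df|\le\cM .
\end{equation}
All second-order coefficients of $G_Y$ other than that of $\partial_v^2$ are $O(\theta)$. So the Poisson equation becomes
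\begin{equation}\label{eq:ode}
\lambda a_0\,\partial_v^2f=H+O(\sqrt\theta\,\cM),\qquad H=h-\psi\,\partial_vf .
\end{equation}

On $\{s>0\}$ we have $|\psi|\le C\lambda V/\ell$. For $\beta\le1$ this follows from $|\psi|=(n-\lambda)^++\alpha|\eta|$, and for $\beta>1$ from \eqref{eq:psi}. So \eqref{eq:first} gives $|H|\le\ell\cV$ on $\{s>0\}$. On $\{s\le0\}$, \eqref{eq:first} and \eqref{eq:psi} give $|H|\le\sqrt\lambda\,\cM$. In both regions
\begin{equation}\label{eq:fvv}
(|\psi|+\lambda/\ell)\,|\partial_v^2f|\le\cM .
\end{equation}
Differentiating $H$ and using \eqref{eq:first}, \eqref{eq:Df} and \eqref{eq:fvv}, we find $|\partial_vH|\le\cM$ and $|DH|\le\sqrt{\lambda/\theta}\,\cM$.

On the set $\{(v+t,t'w):|t|\le\sqrt\lambda,\ 0\le t'\le1\}$ the weight is at most $\cM(v,w)$. This follows from \eqref{eq:slow} in Case 1 and from \eqref{eq:case2} in Case 2. Since $|w|\le C\sqrt\theta V$, the oscillation of $H$ on this set is at most $\sqrt\lambda\,\cM$. By \eqref{eq:ode},
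\begin{equation}\label{eq:osc}
|\partial_v^2f(v+t,0)-\partial_v^2f(v,w)|\le\cM(v,w)/\sqrt\lambda\qquad\text{for }|t|\le\sqrt\lambda .
\end{equation}

Let $\varsigma$ be a smooth even probability density supported in $[-1,1]$, and put
\[
f_0(v)=\int f(v+\sqrt\lambda\,t,0)\,\varsigma(t)\,dt,\qquad f_1=f-f_0 .
\]
Since $\varsigma'$ and $\varsigma''$ integrate to zero, \eqref{eq:osc} gives
\[
\sqrt\lambda\,|\partial_v^2f_1|+\lambda|f_0'''|+\lambda^{3/2}|f_0''''|\le\cM .
\]
Since $\varsigma$ is even, \eqref{eq:osc} also gives $|f_0'(v)-\partial_vf(v,0)|\le\cM$. By \eqref{eq:Df}, $|\partial_vf(v,w)-\partial_vf(v,0)|\le\cM$. As $Df_1=Df$, this proves \eqref{eq:f1}. The bound on $f_0''$ follows from \eqref{eq:fvv} and \eqref{eq:psi}. Finally,
\[
\nabla G_Yf_0=(\lambda a_0f_0'''+\psi f_0'')\,m+\psi'f_0'\,e,
\]
and $|\psi'f_0'|\le\cM$ by \eqref{eq:first} and \eqref{eq:f1}. This proves the lemma in Cases 1 and 2.

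\paragraph{Step 4: a one-dimensional equation.}
Let $\alpha>\alpha_0$, and let $\varphi$ be the probability density on $\R$ with $\lambda\varphi'=\psi\varphi$. For polynomially bounded $H$, put $\bar H=H-\int H\varphi$ and
\begin{equation}\label{eq:S}
\cS H(s)=\frac{1}{\lambda\varphi(s)}\int_{-\infty}^s\bar H\varphi=-\frac{1}{\lambda\varphi(s)}\int_s^\infty\bar H\varphi .
\end{equation}
Then $g=\cS H$ solves $\lambda g'+\psi g=\bar H$. This is the Erlang-A Poisson equation of \cite{BDF}.

Let $s\ge\bar s$; the other side is symmetric. On $[\bar s,\infty)$ the density $\varphi$ decreases and $|\psi|$ increases, and $|\psi|\ge\lambda/\sigma$ beyond $\bar s+\sigma$. Hence
\begin{equation}\label{eq:Sbound}
\frac{\int_s^\infty\varphi}{\varphi(s)}\le\min\Big(2\sigma,\frac{\lambda}{|\psi(s)|}\Big),\qquad
\frac{\varphi(s+t)}{\int_s^\infty\varphi}\le\frac{e^{1-t/\sigma}}{\sigma}\quad\text{for }t\ge\sigma .
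\end{equation}
So $|\psi g|(s)$ is at most the mean of $|\bar H(s+t)|$ under a law for $t\ge0$ whose $j$th moment is $O(\sigma^j)$ for each $j$. Taking $s=\bar s$ shows that the moments of $\varphi$ about $\bar s$ obey the same bounds. In Case 3, apply this with $w$ fixed. Since $\sigma\le C\sqrt\lambda$,
\begin{align}
|H|\le\sqrt\lambda\,\cV\quad&\Longrightarrow\quad|\psi g|+\lambda|\partial_sg|\le\sqrt\lambda\,\cV,\label{eq:S1}\\
|\partial_sH|\le\cV\quad&\Longrightarrow\quad|\psi g|+\lambda|\partial_sg|\le\lambda\omega\cV.\label{eq:S2}
\end{align}

\paragraph{Step 5: Case 3.}
We use Harris' theorem in the following form \cite[Theorem 1.5]{HMS}. Suppose that $\cP_tV\le Ce^{-ct}V+C$. Suppose also that for each $A$ there is $\epsilon_A>0$ with $\|\cP_1(x,\cdot)-\cP_1(x',\cdot)\|_{TV}\le1-\epsilon_A$ for $x,x'\in\{V\le A\}$. Then $\cP_t(x,\cdot)$ is within $C'e^{-c't}V(x)$ of the stationary law in total variation. The proof is quantitative: $C'$ and $c'$ depend only on $C$, $c$ and the $\epsilon_A$.

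By \eqref{eq:Ymom} and \eqref{eq:TV}, these hypotheses hold uniformly in Case 3. The Cauchy--Schwarz inequality then gives $|\cP_th|\le e^{-ct}\sqrt\lambda\,\cV$. So $f=-\int_0^\infty\cP_th\,dt$ solves the Poisson equation, with $|f|\le\sqrt\lambda\,\cV$ and $f=\cP_1f-\int_0^1\cP_th\,dt$. By \eqref{eq:bismut}, $|\nabla f|\le\cV$. Next,
\[
G_Y\partial_if=\partial_ih+\big(R(e^{(i)}-e^{(d)})\big)^T\nabla f ,
\]
and the right side does not contain $\alpha$. So \eqref{eq:gain} gives $|\nabla\nabla_wf|\le\cV/\sqrt\lambda$.

By \eqref{eq:GY}, we can write the Poisson equation as
\[
\lambda\partial_s^2f+\psi\,\partial_sf=H=H_0+\sqrt\theta\sum_{i=1}^{d-1}\partial_iH_i,\qquad H_0=h-(b_s-\psi)\partial_sf-b_w^T\nabla_wf .
\]
For $i\ge1$, $H_i$ is $\sqrt\theta$ times a fixed linear combination of first derivatives of $f$. Since $\partial_sf$ is polynomially bounded, $\int H\varphi\,ds=0$ and $\partial_sf=\cS H$. We have $|H|\le\sqrt\lambda\,\cV$, so \eqref{eq:S1} gives $|\partial_s^2f|\le\cV/\sqrt\lambda$. This proves \eqref{eq:f1}. It follows in turn that $|\partial_sH_i|\le\cV$ for $0\le i<d$. Part (b) now holds with $g_i=\cS H_i$, by \eqref{eq:S2}.

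\paragraph{Step 6: Case 4.}
Let $\check Y$ be the Gaussian process with covariance matrix $\Sigma$ and the linear drift
\[
\check b_s=-r^Tw-\alpha(s-\bar s),\qquad\check b_w=-Kw .
\]
Then $b_s-\check b_s=(r^Tp-\alpha)s^-$ and $b_w-\check b_w=Kp\,s^-$. Write $\check\cP_t$ for its semigroup, and put $t_\alpha=(1-e^{-\alpha t})/\alpha$. Along $\check Y$, the $L^j$ norms of $w(t)$ are at most $C(|w(0)|+\sqrt\theta)$, and
\[
s(t)=e^{-\alpha t}s(0)+(\lambda-n)t_\alpha+N_t-\int_0^te^{-\alpha(t-u)}r^Tw(u)\,du .
\]
Here $N_t$ is centered normal with variance at most $2\lambda t_\alpha$. Since $\lambda-n\ge\lambda/2$, we have $\E\exp\big(-\frac12((\lambda-n)t_\alpha+N_t)\big)\le1$. These facts bound the moments of $w(t)$, $s(t)^-$ and $s(t)-\bar s$, and they give $\check\cP_tV^j\le CV^j$ for all $t$.

The derivative $J_t$ of the flow is deterministic, with $|J_t|\le Ce^{-ct}$ and $J_tp=e^{-\alpha t}p$. Also $\nabla\check\cP_th=J_t^T\check\cP_t\nabla h$. Put $\check h=\E h(\check Y(\infty))$ and $f=-\int_0^\infty(\check\cP_th-\check h)\,dt$. Then $|\nabla f|+\alpha|\partial_sf|\le\cV$. The proof of \eqref{eq:bismut} applies to $\check\cP_t$, so $|\nabla^2f|\le\cV/\sqrt\theta$.

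The part $2(\lambda-\theta)pp^T$ of $\Sigma$ adds to $\check Y(t)$ an independent normal multiple of $p$, with variance at least $c\lambda t_\alpha$. Gaussian integration by parts gives $|\partial_s\check\cP_t\phi|\le C(\lambda t_\alpha)^{-1/2}(\check\cP_t\phi^2)^{1/2}$. Therefore
\[
|\partial_s^2f|\le\cV\int_0^\infty e^{-\alpha t}(\lambda t_\alpha)^{-1/2}dt\le\frac{\cV}{\sqrt{\alpha\lambda}} .
\]
Finally, $G_Yf=h-\check h+(b-\check b)^T\nabla f=h-\check h+O(s^-\cV)$. Taking expectations at $Y(\infty)$ and using \eqref{eq:Yidle} gives $|\check h|\le C$. \qed

\subsection{Proof of Lemma~\ref{lem:gen} (Generator Difference)}\label{app:gen}
Call a function \emph{negligible} if its mean at $X(\infty)$ is $O(1)$. By Lemma~\ref{lem:mom}(a), every function bounded by $\Theta\cM/\theta$ is negligible.

\paragraph{The function $f_0$.}
Only Cases 1 and 2 matter. Since $|\nabla G_Yf_0|\le\cM$, we may replace $X'$ by $X(\infty)$. The total jump rate is at most $C\lambda V$. So Taylor's formula gives
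\[
G_Xf_0-G_Yf_0=\tfrac12\Big(\sum a(\iota+m^Tu)^2-m^T\Sigma m\Big)f_0''+O(\cM).
\]
We average the first term by means of a perturbed test function. Note that
\[
\lambda\ind{s<0}-r^Tz\ind{s\le0}=-G_X\xi,\qquad\zeta=-K^{-1}G_Xw-\xi\gamma,
\]
where $K^{-1}$ is the inverse on $\HH$. Also $|\xi|+\alpha|\eta|=|\psi|$. So by \eqref{eq:second} the coefficient of $f_0''$ equals $G_Xl+O(|\psi|)$, where $l$ is a fixed linear function of $\zeta$. The term $\psi f_0''$ is bounded by $\cM$. Moreover,
\[
G_X(lf_0'')=f_0''\,G_Xl+l\,G_Xf_0''+\sum a\,\delta l\,\delta f_0'',
\]
where $\delta$ is the increment across a transition. By Lemma~\ref{lem:grad}(a), $|G_Xf_0''|\le\cM/\sqrt\lambda$ and $|\delta f_0''|\le\cM/\lambda$. So the last two terms are bounded by $\cM$. By \eqref{eq:bar}, $f_0''G_Xl$ is negligible, and hence so is $G_Yf_0$.

\paragraph{The function $f_1$: Taylor expansion.}
Put $F=\cA^2f_1$. Every rate $a$ with $u\ne0$ has the form
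\begin{equation}\label{eq:rates}
a=a_1(s)+a_2(s)^T\zeta/\sqrt\theta,\qquad|a_1|+|a_2|\le C\Theta .
\end{equation}
We have $\nabla_w\nabla^2F=\nabla_w\cA(\cA\nabla^2f_1)$ and $|\nabla^2f_1|\le\cM/\sqrt\theta$. So by Lemmas~\ref{lem:twin} and~\ref{lem:mom}(a),
\begin{equation}\label{eq:third}
a(x)\,\nabla_w\nabla^2F(x+y)\ \text{ is negligible},
\end{equation}
uniformly over bounded deterministic $y$, for every $a$ of the form \eqref{eq:rates}. This includes $a=\theta$.

Expand the last sum in \eqref{eq:GX} as
\[
\sum a\big(u^T\nabla_wF+\iota\,u^T\nabla_w\partial_sF+\tfrac12u^T(\nabla_w^2F)u\big)
\]
plus an integral remainder. Each term of the remainder contains a derivative in $w$, so it is negligible by \eqref{eq:third}. Now use \eqref{eq:second} and $|\zeta||\nabla^2F|\le\cM$. Up to negligible terms,
\begin{equation}\label{eq:expand}
G_XF=\lambda\Delta^2F+b_s\Delta F+b_w^T\nabla_wF+\Sigma_{sw}^T\nabla_w\partial_sF+\tfrac12\operatorname{tr}(\Sigma_{ww}\nabla_w^2F)+\Xi\phi,
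\end{equation}
where
\[
\Xi(s)=(\lambda-\theta)\ind{s<0}-\theta\ind{s=0},\qquad\phi=\tfrac12\operatorname{tr}(\Pi\nabla_w^2F).
\]

Next, average $G_Yf_1(x+pU_0+U_1+U_2)$ over $U_0$, $U_1$ and $U_2$, term by term in \eqref{eq:GY}.
\begin{itemize}
\item The term $\lambda\partial_s^2f_1+\psi\partial_sf_1$ gives exactly $\lambda\Delta^2F+\psi\Delta F+\cT\partial_sF$.
\item The coefficients $b_s-\psi$ and $b_w$ are $C$-Lipschitz and $O(|\zeta|)$. So the other first-order terms give $(b_s-\psi)\Delta F+b_w^T\nabla_wF+O(\cM)$.
\item The other second-order terms give those of \eqref{eq:expand}, averaged over the shift $pU_0$. By \eqref{eq:third}, removing the shift is negligible.
\end{itemize}
Since $\E G_XF=0$, it remains to show that $\Xi\phi$ is negligible.

\paragraph{The function $f_1$: the boundary term.}
If $\lambda>\theta$, then $s^-=\xi\le C\sqrt\theta V$. So \eqref{eq:slow} gives $\cM(t,w)\le\cM(s,w)$ for all $t$ between $s$ and $0$, provided that
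\begin{equation}\label{eq:near}
s\le1,\quad\text{and either }\lambda>\theta\text{ or }s\ge-5\sqrt\theta .
\end{equation}
All coefficients below vanish unless \eqref{eq:near} holds.

Put $\phi_0(w)=\phi(0,w)$. Then
\[
\Xi(\phi-\phi_0)=-(\lambda-\theta)\ind{s<0}\int_s^0\partial_s\phi(t,w)\,dt .
\]
This is a sum of terms $\partial_i\cA\phi_i$ with $|\phi_i|\le\Theta\cM/\sqrt\theta$. By Lemma~\ref{lem:twin} it is negligible.

For $\Xi\phi_0$, let $\chi(s)=s^-\Upsilon(s^-/\sqrt\theta)$. Then $|\chi|\le C\sqrt\theta$ and $|\Delta\chi|\le C$. At $s=0$ we have $\Delta^2\chi=1$ and $\Delta\chi=-1$. At integers $s<0$ we have $\Delta^2\chi=O(\theta^{-1/2})$ and $\Delta\chi=-1+O(s^-/\sqrt\theta)$. Since $b_s=\lambda-\theta-r^T\zeta$ on $\{s\le0\}$,
\[
\lambda\Delta^2\chi+b_s\Delta\chi=-\Xi+O(\Theta V/\sqrt\theta).
\]
By \eqref{eq:GX},
\begin{align*}
G_X(\chi\phi_0)={}&-\Xi\phi_0+O(\Theta\cM/\theta)+\Big(\chi(s)b_w+\sum a\big(\chi(s+\iota)-\chi(s)\big)u\Big)^T\nabla_w\phi_0\\
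&+\sum a\,\chi(s+\iota)\int_0^1(1-t)\,u^T\nabla_w^2\phi_0(w+tu)\,u\,dt .
\end{align*}
The function $\phi_0$ is $\cA^2$ applied to a continuous function that is bounded by $\cM/\sqrt\theta$ where \eqref{eq:near} holds. The coefficient of $\nabla_w\phi_0$ has the form \eqref{eq:rates}, and that of $\nabla_w^2\phi_0$ is $\sqrt\theta$ times such a form. By Lemma~\ref{lem:twin} with $j=1$ and $j=2$, both terms have mean at most $\E[\Theta\hat\cM]/\theta\le C$ in absolute value. Since $\E G_X(\chi\phi_0)=0$, the term $\Xi\phi_0$ is negligible. \qed

\end{document}
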